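# Optimal orbit equivalences between lampshufflers, lamplighters and Houghton groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the integrability exponents of orbit equivalences between the lampshuffler $\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z$ and the lamplighter group. For $p,q\in(0,1)$, an $(\mathrm L^p,\mathrm L^q)$ coupling exists if and only if $pq<1/2$. In particular, the two groups are $\mathrm L^p$ orbit equivalent exactly when $p<1/\sqrt2$. The lampshuffler may be replaced with $\mathbb Z\wr\mathbb Z$, and the lamplighter with any polycyclic group of exponential growth.

We also show that Houghton groups $H_n$ and $H_m$, $3\le n<m$, are $\mathrm L^p$ orbit equivalent exactly when $p<1$, whereas the threshold is $1/\sqrt2$ for $n=2$. These results answer questions of C. Correia and V. Dumoncel. All our obstructions hold for measure equivalence.

# 1. Introduction

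D. Ornstein and B. Weiss [OW80] proved that all countably infinite amenable groups are orbit equivalent. Geometry reappears when the two cocycles of an orbit equivalence are required to have finite moments. L. Bowen showed in the appendix to [Aus16] that integrable couplings preserve growth. T. Delabie, J. Koivisto, F. Le Maître and R. Tessera [DKLMT22] bounded the integrability of a cocycle in terms of isoperimetric profiles, and they built couplings from Følner tilings with matching cardinalities.

For several families of groups, these methods identify the optimal exponent. This is the case for groups of polynomial growth in the range $p<1$ [DLIT25], and for lamplighters or lampshufflers over two different free abelian groups [DKLMT22, CD26]. The critical exponents themselves were excluded by C. Correia [Cor24].

Less is known when the two groups have different kinds of lamps. C. Correia and V. Dumoncel record in the introduction of [CD26] the open problem of finding an optimal coupling between
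$$\mathrm{Sh}=\mathrm{FSym}(\mathbb Z)\rtimes\mathbb Z\qquad\text{and}\qquad L=(\mathbb Z/2\mathbb Z)\wr\mathbb Z;$$
see also their Question 5.3. Their Question 5.4 asks which quantitative orbit equivalences exist between distinct Houghton groups. In this work, we find the optimal exponents in both problems.

## 1.1. Main results

Let $\Delta_\Gamma(R)$ be the least radius of a ball in $\Gamma$ that contains a Følner set with relative boundary at most $1/R$ (see Section 1.2). One has $\Delta_\Gamma(R)=O(R)$ for polycyclic groups, solvable Baumslag–Solitar groups, and lamplighters over $\mathbb Z$ with finite lamps [Tes11].

**Theorem 1.1.** *Let $\Gamma$ be $\mathrm{Sh}$ or $\mathbb Z\wr\mathbb Z$. Let $\Lambda$ be a finitely generated group of exponential growth with $\Delta_\Lambda(R)=O(R\log R)$, for instance $\Lambda=L$. For $p,q\in(0,1)$, the following are equivalent:*

1. *there is an $(\mathrm L^p,\mathrm L^q)$ orbit equivalence coupling from $\Gamma$ to $\Lambda$;*
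2. *there is an $(\mathrm L^p,\mathrm L^q)$ measure equivalence coupling from $\Gamma$ to $\Lambda$;*
3. *$pq<1/2$.*

*In particular, $\Gamma$ and $\Lambda$ are $\mathrm L^p$ orbit (or measure) equivalent if and only if $p<1/\sqrt2$.*

Either exponent can thus be brought arbitrarily close to $1$, but only at the expense of the other. Growth and isoperimetric profiles do not detect this. The groups $\mathrm{Sh}$ and $L$ both grow exponentially, and their profiles, $\log n/\log\log n$ and $\log n$, exclude no exponent below $1$.

The lampshuffler is the Houghton group $H_2$. For the whole family, we obtain the following.

**Theorem 1.2.** *Let $2\le n<m$. The groups $H_n$ and $H_m$ are $\mathrm L^p$ orbit (or measure) equivalent if and only if*
$$p<1/\sqrt2\ \text{ when } n=2,\qquad\quad p<1\ \text{ when } n\ge3 .$$
*Moreover, there is no measure equivalence coupling whose cocycle from $H_m$ to $H_n$ is integrable.*

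Our construction does not require tiles of equal cardinalities, and one side of it requires no tilings at all. It therefore also describes the groups that are closest to the lamplighter.

**Theorem 1.3.** *For a finitely generated group $\Gamma$, the following are equivalent:*

1. *some orbit equivalence coupling between $\Gamma$ and $L$ is $\mathrm L^p$ for all $p<1$;*
2. *$\Gamma$ and $L$ are $\mathrm L^p$ measure equivalent for every $p<1$;*
3. *$\log|B_\Gamma(r)|\ge r^{1-o(1)}$ and $\Delta_\Gamma(R)\le R^{1+o(1)}$.*

The couplings are built in Chapter 2. Chapter 3 provides the obstruction involving both cocycles, and Chapter 4 treats integrable cocycles between Houghton groups. The three theorems are assembled in Chapter 5.

## 1.2. Preliminaries

### Følner sets

Each group $\Gamma$ comes with a finite symmetric generating set $S_\Gamma$, word length $|\cdot|$, and balls $B_\Gamma(r)$. A nonempty finite set $F\subseteq\Gamma$ is **$R$-Følner** if $|Fs\setminus F|\le|F|/R$ for all $s\in S_\Gamma$. In this case
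$$|Fg\setminus F|\le |F|\min\{1,|g|/R\}\qquad\text{for all } g\in\Gamma. \tag{1.1}$$
We let $\Delta_\Gamma(R)$ be the least $r$ such that $B_\Gamma(r)$ contains an $R$-Følner set, and $\infty$ if there is none. The letter $C$ denotes constants that may change from line to line.

### Couplings

All actions are right actions, and null sets are ignored. A **measure equivalence coupling** from $\Gamma$ to $\Lambda$ consists of commuting free measure-preserving actions on a standard measure space $(\Omega,\nu)$, together with fundamental domains $X$ for $\Lambda$ and $Y$ for $\Gamma$, both of finite measure. We normalize $\nu(X)=1$. The cocycles $c:X\times\Gamma\to\Lambda$ and $c':Y\times\Lambda\to\Gamma$ are defined by
$$x\,g\,c(x,g)\in X,\qquad y\,\lambda\,c'(y,\lambda)\in Y.$$
The formula $x*g=x\,g\,c(x,g)$ gives a measure-preserving action on $X$, and $c(x,gg')=c(x,g)c(x*g,g')$. The same applies to $c'$.

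The coupling is $(\mathrm L^p,\mathrm L^q)$ if $|c(\cdot,s)|^p$ and $|c'(\cdot,s')|^q$ are integrable for all generators $s,s'$. It is $\mathrm L^p$ if this holds with $q=p$.

An **orbit equivalence coupling** is a pair of free probability measure-preserving actions with the same orbits. Its cocycles are defined by $xg=x\,c(x,g)$ and $x\lambda=x\,c'(x,\lambda)$. It yields a measure equivalence coupling with the same integrability, in which $\Omega$ is the orbit relation and $X=Y$ is the diagonal.

# 2. Ordered actions

We first couple each group with $\mathbb Z$, keeping track of the distances travelled by all powers of the generator. Two such couplings are then combined by taking a direct product.

## 2.1. Types and products

An **ordered action** of an infinite group $\Gamma$ is a free measure-preserving action on a standard probability space $(X,\mu)$, together with a transformation $T\in\mathrm{Aut}(X,\mu)$ that has the same orbits. We write
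$$xg=T^{N(x,g)}x,\qquad d(x,xg)=|g|,\qquad \ell(i)=\log(2+|i|).$$

**Definition 2.1.** An ordered action has **type $(a,b)$** if

- (A) $\int\ell(N(x,s))^\theta\,d\mu<\infty$ for all $s\in S_\Gamma$ and $0<\theta<a$;
- (B) $\int d(x,T^ix)^p\,d\mu=O(\ell(i)^\theta)$, uniformly in $i\in\mathbb Z$, for all $0<p<1$ and $\theta>bp$.

**Proposition 2.2.** *Suppose that $\Gamma$ and $\Lambda$ have ordered actions of types $(a,b)$ and $(a',b')$. There is an orbit equivalence coupling from $\Gamma$ to $\Lambda$ which is $(\mathrm L^p,\mathrm L^q)$ for all $p<\min\{1,a/b'\}$ and $q<\min\{1,a'/b\}$.*

*Proof.* Denote the two ordered actions by $(X,\mu,T)$ and $(X',\mu',T')$. On $X\times X'$, set
$$(x,x')g=(T\times T')^{N(x,g)}(x,x'),\qquad (x,x')\lambda=(T\times T')^{N'(x',\lambda)}(x,x').$$
These are skew products over the given actions, so they are free and preserve $\mu\times\mu'$. The maps $N(x,\cdot)$ and $N'(x',\cdot)$ are bijections onto $\mathbb Z$, hence both actions have the orbits of $T\times T'$. For $s\in S_\Gamma$ and $b'p<\theta<a$,
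$$\int|c(\cdot,s)|^p=\iint d'\big(x',T'^{\,N(x,s)}x'\big)^p\,d\mu'\,d\mu\le C\int\ell(N(x,s))^\theta\,d\mu<\infty .$$
The other cocycle is treated symmetrically. ∎

Our ordered actions come from the following standard construction.

**Lemma 2.3.** *Suppose that the orbit relation of a free action of an infinite group on $(X,\mu)$ is an increasing union of measurable equivalence relations with finite classes $[x]_k$, $k\ge1$. There is $T\in\mathrm{Aut}(X,\mu)$ with the same orbits such that $|N(x,g)|\le|[x]_k|$ whenever $xg\in[x]_k$, and*
$$\mu\{x:T^ix\notin[x]_k\}\le\int\min\{1,|i|/|[x]_k|\}\,d\mu. \tag{2.1}$$

*Proof.* Fix a Borel linear order on $X$ and use it to order the classes of level $1$. Order each class of level $k+1$ by listing its level $k$ subclasses one after another, according to their least elements in the Borel order. This orders every orbit, and each class $[x]_k$ is an interval.

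The set of least elements of orbits meets each orbit at most once. It is therefore null, and so is the set of greatest elements. Almost every orbit is thus ordered like $\mathbb Z$, and we let $T$ be the successor map. At most $|i|$ points of an interval leave it under $T^i$. Averaging over the classes, which preserves integrals, gives (2.1). ∎

## 2.2. Groups with small Følner sets

The next proof uses the minimum-label coupling of random choices (see, for instance, [Bro97]) and the counting argument of T. Coulhon and L. Saloff-Coste [CSC93].

**Proposition 2.4.** *If $\log|B_\Gamma(r)|\ge r^{1-o(1)}$ and $\Delta_\Gamma(R)\le R^{1+o(1)}$, then $\Gamma$ has an ordered action of type $(1,1)$.*

*Proof.* Choose $2^k$-Følner sets $F_k\subseteq B_\Gamma(r_k)$ with $r_k\le2^{(1+o(1))k}$. Consider the Bernoulli action on $X=[0,1]^\Gamma$, so that the points of an orbit carry independent uniform labels. Let $z_k(x)$ be the point of $xF_k^{-1}$ with the least label. For $s\in S_\Gamma$,
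$$\mu\{x:z_k(x)\ne z_k(xs)\}=\frac{|F_k^{-1}\,\triangle\, sF_k^{-1}|}{|F_k^{-1}\cup sF_k^{-1}|}\le2\cdot2^{-k}.$$
Put $[x]_k=\{y:z_j(y)=z_j(x)\text{ for all }j\ge k\}$. These classes increase with $k$ and satisfy
$$[x]_k\subseteq z_k(x)F_k,\qquad \mu\{x:xg\notin[x]_k\}\le4|g|2^{-k}. \tag{2.2}$$
In particular, they exhaust the orbits. Let $T$ be given by Lemma 2.3.

Outside a set of measure $4\cdot2^{-k}$, we have $\ell(N(x,s))\le\ell(|F_k|)\le 2^{(1+o(1))k}$. This proves (A) with $a=1$.

For (B), fix $p<1$ and $\theta>p$. Choose $\eta>0$ so small that $\beta=(1+2\eta)p$ satisfies $\beta<1$ and $(1+\eta)\beta\le\theta$. Given $i$ and $k$, the growth assumption provides an integer $1\le r\le C(k\ell(i))^{1+\eta}$ with $|B_\Gamma(r)|\ge2^{k+1}|i|$.

If $|[x]_k|\le|B_\Gamma(r)|/2$, then $xg\notin[x]_k$ for at least half of the elements $g\in B_\Gamma(r)$. By (2.2), this has probability at most $8r2^{-k}$. Inequality (2.1) now yields
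$$\mu\{x:T^ix\notin[x]_k\}\le(8r+1)2^{-k}\le C(k\ell(i))^{1+\eta}2^{-k}.$$
A probability is at most its $\beta$th power, and $[x]_{k+1}$ has diameter at most $C2^{(1+\eta)k}$. Therefore
$$\int d(x,T^ix)^p\,d\mu\le C+C\sum_{k\ge1}2^{(1+\eta)pk}\,(k\ell(i))^{(1+\eta)\beta}\,2^{-\beta k}\le C\ell(i)^\theta. \qquad∎$$

## 2.3. Padded tiles

We now turn to $\mathrm{Sh}$ and $\mathbb Z\wr\mathbb Z$. Both have the form $K\rtimes\langle\tau\rangle$, where $K$ is $\mathrm{FSym}(\mathbb Z)$ or $\bigoplus_{\mathbb Z}\mathbb Z$, and conjugation by $\tau$ shifts supports by $1$. We use the generators $\tau^{\pm1}$ and $\sigma^{\pm1}$, where $\sigma\in K$ is the transposition $(0\ 1)$ or the function $\delta_0$. Right multiplication of $u\tau^t$ by a generator either moves the cursor $t$ or changes $u$ at the cursor.

A Følner set whose cursor ranges over $R$ sites has diameter of order $R^2$. One can add up to $R^2$ further binary choices outside that range without changing the order of the diameter or the relative boundary. The amount of this padding will determine the two exponents.

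**Proposition 2.5.** *For every $a\in[1/2,1]$, the groups $\mathrm{Sh}$ and $\mathbb Z\wr\mathbb Z$ have ordered actions of type $(a,2a)$.*

*Proof.* For $k\ge1$, let $R_k=2^k$ and $V_k=4\lceil2^{k/a}\rceil$. These are even integers, $2R_k\le V_k\le C4^k$, and $V_k+R_k\le V_{k+1}$. Define $U_k\subseteq K$ as follows.

- For $\mathrm{Sh}$, it is the group of permutations supported in $[0,V_k)$ that preserve $[0,R_k)$ and each pair $\{2j,2j+1\}\subseteq[R_k,V_k)$.
- For $\mathbb Z\wr\mathbb Z$, it is the set of functions supported in $[0,V_k)$ that take values in $[0,R_k)$ on $[0,R_k)$, and in $\{0,1\}$ on $[R_k,V_k)$.

For $t\in\{0,R_k\}$, the set $U_{k+1}$ is a disjoint union of left translates of $\tau^tU_k\tau^{-t}$. Indeed, in the first case $\tau^tU_k\tau^{-t}$ is a subgroup of $U_{k+1}$. In the second case both sets are boxes, and the side lengths of the smaller divide those of the larger. Hence the sets
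$$P_k=\{u\tau^t:u\in U_k,\ 0\le t<R_k\}$$
satisfy $P_{k+1}=\bigsqcup_{f\in D_{k+1}}fP_k$ for some finite sets $D_{k+1}$.

Each $P_k$ is $2^k$-Følner. Its elements have length $O(R_k^2+V_k)$, by bubble sort in the case of $\mathrm{Sh}$. Together with a count of $U_k$, this gives
$$\operatorname{diam}P_k\le C4^k,\qquad 2^{k/a}\le\log_2|P_k|\le Ck2^{k/a}. \tag{2.3}$$

We use the action associated with a Følner tiling sequence in [DKLMT22]. Put $D_1=P_1$ and give $X=\prod_kD_k$ the product of the uniform measures. The element $g_k(x)=x_k\cdots x_1$ is uniform in $P_k$. For $g\in\Gamma$ and almost every $x$, we have $g_k(x)g\in P_k$ for all large $k$. Define $xg$ by requiring $g_k(xg)=g_k(x)g$ for these $k$.

This is a free measure-preserving action. Its orbits are exhausted by the classes $[x]_k$ of sequences that agree with $x$ after the $k$th coordinate. Each such class is isometric to $P_k$, and $\mu\{x:xs\notin[x]_k\}\le2^{-k}$ for $s\in S_\Gamma$. Let $T$ be given by Lemma 2.3.

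For $\theta<a$, the bounds (2.3) imply
$$\int\ell(N(x,s))^\theta\,d\mu\le C+C\sum_k(k2^{k/a})^\theta2^{-k}<\infty,$$
which is (A).

Given $i$, let $k_0\ge1$ be least with $2^{k_0/a}\ge2\log_2(2+|i|)$. Then $4^{k_0}\le C\ell(i)^{2a}$, and $|i|/|P_k|\le2^{-2^{k-1}}$ for $k\ge k_0$. By (2.1),
$$\int d(x,T^ix)^p\,d\mu\le C4^{pk_0}+C\sum_{k\ge k_0}4^{pk}\,2^{-2^{k-1}}\le C\ell(i)^{2ap}.$$
This is (B) with $b=2a$. ∎

# 3. Radii of Følner sets

The monotonicity of the isoperimetric profile in [DKLMT22] is proved by transferring almost invariant functions through a coupling. We perform such a transfer while using the second cocycle to control the radius of the result.

## 3.1. Transfer through a coupling

Fix a measure equivalence coupling from $\Gamma$ to $\Lambda$ whose cocycle $c'$ is $\mathrm L^q$, where $0<q\le1$. For $\omega\in Yg$, put $\|\omega\|=|g|$. The last assertion of the following lemma is the known growth inequality [Aus16, DKLMT22].

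**Lemma 3.1.** *There is $C_0\ge1$ such that, for all $r\ge1$ and $\lambda\in B_\Lambda(r)$,*
$$\nu\{x\in X:\|x\lambda\|\le C_0r^{1/q}\}\ge1/2 .$$
*Consequently, $|B_\Lambda(r)|\le2\nu(Y)\,|B_\Gamma(C_0r^{1/q})|$.*

*Proof.* For $y\in Y$, we have $\|y\lambda\|=|c'(y,\lambda)|$. The cocycle identity and subadditivity of $t\mapsto t^q$ give $\int_Y\|y\lambda\|^q\,d\nu\le Cr$.

Choose $M$ with $\nu(X\setminus YB_\Gamma(M))\le1/4$. Since $\|yg\lambda\|\le\|y\lambda\|+|g|$, Markov's inequality yields
$$\nu\{\omega\in YB_\Gamma(M):\|\omega\lambda\|>t+M\}\le|B_\Gamma(M)|\,Cr\,t^{-q}.$$
This is at most $1/4$ when $t$ is a large enough multiple of $r^{1/q}$, which proves the first assertion. The second follows because the sets $X\lambda$ are pairwise disjoint. ∎

Set
$$\varepsilon(V)=\max_{s\in S_\Gamma}\int_X\min\{1,|c(x,s)|/V\}\,d\nu .$$

**Proposition 3.2.** *Let $r\ge\max\{1,\Delta_\Lambda(V)\}$ and $\rho=\lceil C_0r^{1/q}\rceil$. Then*
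$$\Delta_\Gamma\!\left(\frac1{2|S_\Gamma|\,(\varepsilon(V)+1/\rho)}\right)\le2\rho .$$

*Proof.* Let $F\subseteq B_\Lambda(r)$ be $V$-Følner and put $W=XF^{-1}$, so that $\nu(W)=|F|$. For $x\in X$, $f\in F$ and $s\in S_\Gamma$, we have $xf^{-1}s=(x*s)(fc(x,s))^{-1}$. This point lies in $W$ exactly when $fc(x,s)\in F$. By (1.1),
$$\nu\{\omega\in W:\omega s\notin W\}\le\varepsilon(V)|F|.$$

Choose an integer $t\in[\rho,2\rho)$ with $\nu\{\omega\in W:\|\omega\|=t\}\le|F|/\rho$, and let $W'=\{\omega\in W:\|\omega\|\le t\}$. Lemma 3.1 gives $\nu(W')\ge|F|/2$. Hence
$$\nu\{\omega\in W':\omega s\notin W'\}\le2(\varepsilon(V)+1/\rho)\,\nu(W').$$
In terms of the slices $A_y=\{g:yg\in W'\}\subseteq B_\Gamma(2\rho)$, this implies
$$\int_Y\sum_{s\in S_\Gamma}|A_ys\setminus A_y|\,d\nu\le2|S_\Gamma|(\varepsilon(V)+1/\rho)\int_Y|A_y|\,d\nu .$$
The last integral is positive, so some nonempty $A_y$ is the required Følner set. ∎

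## 3.2. A quadratic lower bound

**Lemma 3.3.** *If $\Gamma$ is $\mathrm{Sh}$ or $\mathbb Z\wr\mathbb Z$, then $\Delta_\Gamma(R)\ge\lfloor R/12\rfloor^2/8$.*

*Proof.* For $u\in K$ and $z\in\mathbb Z$, let $w_z(u)=|u(z)-z|$ in the first case and $w_z(u)=|u(z)|$ in the second. Right multiplication by a generator changes $\sum_zw_z(u)$ by at most $2$, so $|u\tau^t|\ge\frac12\sum_zw_z(u)$.

Let $F$ be $R$-Følner and assume that $M=\lfloor R/12\rfloor\ge1$. For $0\le j<M$, let $\gamma_j$ be the transposition $(j\ \ j+M)$, respectively the function $M\delta_j$. Then $|\gamma_j|\le6M$. By (1.1), at least half of the elements $g\in F$ satisfy $g\gamma_j\in F$.

Put $\phi_j(u\tau^t)=w_{t+j}(u)+w_{t+j+M}(u)$. The triangle inequality gives $\phi_j(g)+\phi_j(g\gamma_j)\ge M$. The average of $\phi_j$ over $F$ is therefore at least $M/4$. Since $\sum_j\phi_j(g)\le2|g|$, some $g\in F$ has length at least $M^2/8$. ∎

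# 4. Houghton groups

We first check that $H_n$, $n\ge3$, satisfies the assumptions of Proposition 2.4. We then show that integrable couplings detect $n$.

## 4.1. Piles of cards

The **Houghton group** $H_n$ [Hou78] consists of the permutations $g$ of $\{1,\dots,n\}\times\{1,2,\dots\}$ for which there are integers $h_i(g)$ with $g(i,j)=(i,j-h_i(g))$ for all large $j$. The **height** $h=(h_1,\dots,h_n)$ is a homomorphism onto the group of integer vectors with sum zero. Its kernel consists of the finitely supported permutations. Gluing two rays into a line identifies $H_2$ with $\mathrm{Sh}$.

We view $g$ as an arrangement of cards in $n$ piles, with the card $g(i,j)$ at depth $j$ in pile $i$. Our generators act by right multiplication. They move the top card of one pile onto another, or exchange the top cards of piles $1$ and $2$. We will use the following observation twice:

$(\ast)$ *Along a path from the identity, the card $(i,j)$ cannot be moved until $h_i$ has reached $1-j$.*

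**Lemma 4.1.** *Let $n\ge3$. Any permutation of the top $N$ cards of a pile has length $O(N\log N)$. The group $H_n$ has exponential growth, and $\Delta_{H_n}(R)=O(R\log R)$.*

*Proof.* Deal the $N$ cards onto two other piles according to one binary digit of their desired positions, and then bring them back. This takes $2N$ moves and preserves the order within each of the two groups. Radix sort needs $\lceil\log_2N\rceil$ such passes. In particular, $|B_{H_n}(CN\log N)|\ge N!$, so the growth is exponential.

For an integer $R$, let $F$ consist of those $g$ such that $0\le h_i(g)<R$ for $i<n$, and every card $(i,j)$ with $j>nR$ lies at depth $j+h_i(g)$ in pile $i$. The other $N=n^2R$ cards are arranged freely, so each allowed height occurs $N!$ times.

Every pile has a free card on top. A generator can thus leave $F$ only by violating the height condition, and $F$ is $(R/2)$-Følner. Any element of $F$ is obtained by gathering the free cards on one pile, permuting them, and dealing them out. This takes $O(R\log R)$ moves. ∎

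## 4.2. Integrable cocycles

**Proposition 4.2.** *Let $m,n\ge2$, and let $H_m$ act on a standard probability space $(X,\mu)$, preserving the measure. Let $c:X\times H_m\to H_n$ be an integrable cocycle such that*
$$M(x)=|\{g:c(x,g)=1\}|$$
*is almost surely finite. Then $m\le n$.*

If $m>n$, there is a direction in which the piles of $H_m$ move linearly while those of $H_n$ move sublinearly. We show that this uncovers more cards than $H_n$ can account for.

*Proof.* Suppose that $m>n$. Passing to an ergodic component, we may assume that the action is ergodic.

For $f\in H_n$, let $e(f)$ be the least $t$ such that some path from $1$ to $f$ stays in $\{\|h\|_\infty\le t\}$. Then
$$e(f)\le|f|,\qquad e(ff')\le e(f)+e(f'),\qquad e(f^{-1})\le2e(f). \tag{4.1}$$

**Claim 1.** *There are a vector $v\ne0$ and a path $1=g_0,g_1,\dots$ in $H_m$ such that $h(g_k)/k\to v$, and $e(c(x,g_k))/k\to0$ for almost every $x$.*

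*Proof of the claim.* The map $g\mapsto\int h(c(x,g))\,d\mu$ is a homomorphism into a real vector space of dimension $n-1$. It vanishes on torsion elements, so it equals $A\circ h$ for a linear map $A$ defined on a space of dimension $m-1$. Thus $\ker A\neq0$.

The heights of the generators span the domain of $A$ and have uniform average zero. For a sufficiently small nonzero $v\in\ker A$, there is therefore a probability measure of full support on the generators whose mean height is $v$. Let $s_1,s_2,\dots$ be independent with this law, and put $g_k=s_1\cdots s_k$.

By Kakutani's random ergodic theorem [Kak51], the transformation $(x,(s_k))\mapsto(xs_1,(s_{k+1}))$ is ergodic. Apply Birkhoff's theorem to $h(s_1)$, $h(c(x,s_1))$ and $|c(x,s_1)|$. By Fubini's theorem, we can fix the sequence $(s_k)$ so that $h(g_k)/k\to v$ and, for almost every $x$,
$$h(c(x,g_k))/k\to Av=0,\qquad |c(xg_k,s_{k+1})|/k\to0 .$$
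The claim follows from
$$e(c(x,g_k))\le\max_{l<k}\big(\|h(c(x,g_l))\|_\infty+|c(xg_l,s_{l+1})|\big). \qquad∎$$

Choose $i$ with $v_i<0$. Let $w$ be a large integer and put $R=w^3$. For $0\le j<w^2$, let $\Sigma_j\le H_m$ be the symmetric group of the cards $(i,jw+1),\dots,(i,jw+w)$. These groups have disjoint supports and generate their direct product $\Pi=\prod_j\Sigma_j$.

**Claim 2.** *As $w\to\infty$, the functions $e(c(\cdot,\beta))/R$ tend to $0$ in measure, uniformly over $\beta\in\bigcup_j\Sigma_j$.*

*Proof of the claim.* Let $\beta\in\Sigma_j$, and let $k$ be the first time at which $h_i(g_k)=-jw$. Since $v_i<0$, we have $k\le CR$ with $C$ independent of $j$ and $w$.

By $(\ast)$, the top $w$ cards of pile $i$ in the arrangement $g_k$ are exactly those permuted by $\Sigma_j$. Hence $\pi=g_k^{-1}\beta g_k$ has length $O(w\log w)$ by Lemma 4.1. The cocycle identity gives
$$c(x,\beta)=c(x,g_k)\,c(xg_k,\pi)\,c(x\beta,g_k)^{-1}.$$
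The middle factor has mean length $O(w\log w)=o(R)$. For the other two factors, Claim 1 shows that $\max_{k\le CR}e(c(x,g_k))=o(R)$ almost surely. We conclude by (4.1) and the invariance of $\mu$. ∎

We next partition $H_n$ into small pieces. Put $D=\lceil R/(10n)\rceil$. For $u\in\{0,\dots,D-1\}^n$, divide $\mathbb Z^n$ into the cubes of side $D$ with offset $u$. A **block** is a connected component, in the Cayley graph, of the preimage of a cube under $h$.

By $(\ast)$, an element of a block is determined by its height and the arrangement of $nD$ specified cards. A block thus has at most $D^n(nD)!$ elements. Moreover, $f$ and $ff'$ lie in different blocks for at most a proportion $2n\,e(f')/D$ of the offsets.

Fix $M_0$, independently of $w$, with $\mu\{M>M_0\}\le1/8$. Given $x$ and $u$, declare distinct $\gamma,\gamma'\in\Pi$ equivalent if

- $M(x\gamma)\le M_0$ and $M(x\gamma')\le M_0$, and
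- $c(x,\gamma)$ and $c(x,\gamma')$ lie in the same block.

The equality $c(x,\gamma')=c(x,\gamma)$ means that $c(x\gamma,\gamma^{-1}\gamma')=1$. The map $c(x,\cdot)$ is therefore at most $M_0$-to-one on each class $Q$, and
$$\log|Q|\le\log\big(M_0D^n(nD)!\big)=\big(\tfrac1{10}+o(1)\big)R\log R. \tag{4.2}$$

Choose $x$ according to $\mu$, choose $u$, $\gamma\in\Pi$ and $j$ uniformly and independently, and then choose $\beta\in\Sigma_j$ uniformly. Since $c(x,\gamma\beta)=c(x,\gamma)c(x\gamma,\beta)$, Claim 2 shows that $\gamma$ and $\gamma\beta$ are inequivalent with probability at most $1/4+o(1)$.

For large $w$, there is consequently a class $Q$, for some $x$ and $u$, such that the ratio $|Q\cap\gamma\Sigma_j|/w!$ has average at least $1/2$ over $\gamma\in Q$ and $j$. This ratio is at least $1/4$ for at least a third of the pairs $(\gamma,j)$.

We finish with the argument behind Han's inequality [Han78]. Let $\gamma=(\gamma_j)_j$ be uniform in $Q$. The chain rule for Shannon entropy and monotonicity under conditioning give
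$$\begin{aligned}\log|Q|&\ge\sum_j\mathrm{Ent}\big(\gamma_j\mid(\gamma_l)_{l\ne j}\big)=\sum_j\mathbb E\log|Q\cap\gamma\Sigma_j|\\&\ge\frac{w^2}{3}\log\frac{w!}{4}=\big(\tfrac19-o(1)\big)R\log R .\end{aligned}$$
This contradicts (4.2). ∎

# 5. Conclusions

We can now match the constructions of Chapter 2 with the obstructions of Chapters 3 and 4.

*Proof of Theorem 1.1.* Suppose that $pq<1/2$. Since $p,q<1$, there is $a\in[1/2,1]$ with $p<a<1/(2q)$. Propositions 2.5 and 2.4 provide ordered actions of $\Gamma$ and $\Lambda$ of types $(a,2a)$ and $(1,1)$. Proposition 2.2 then gives (1), and (1) implies (2).

Suppose that (2) holds with $pq\ge1/2$. Decreasing $q$, we may assume that $1/q=2p$. Because $0<p<1$, we have $\sum_{k\ge1}2^{pk}\min\{1,t2^{-k}\}\le Ct^p$ for all $t\ge0$. Integrating with $t=|c(x,s)|$ gives
$$\sum_k2^{pk}\varepsilon(2^k)<\infty .$$
Hence $\varepsilon(2^k)=o(2^{-pk}/k)$ along a subsequence.

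Apply Proposition 3.2 with $V=2^k$ and $r=Ck2^k$, so that $\rho\asymp(k2^k)^{2p}$. Note that $1/\rho=o(2^{-pk}/k)$ as well. Along the subsequence, we obtain numbers $R_k$ with
$$\frac{R_k}{k2^{pk}}\to\infty,\qquad \Delta_\Gamma(R_k)\le Ck^{2p}\,2^{2pk}=o(R_k^2).$$
This contradicts Lemma 3.3, so (2) implies (3).

The final assertion follows by taking $p=q$, since an $\mathrm L^p$ coupling with $p\ge1/\sqrt2$ is also $\mathrm L^{1/\sqrt2}$. ∎

*Proof of Theorem 1.2.* In a measure equivalence coupling from $H_m$ to $H_n$, the equality $c(x,g)=1$ means that $xg\in X$. We have
$$\int_Y|\{g:yg\in X\}|\,d\nu=\nu(X)<\infty,$$
so almost every $H_m$-orbit meets $X$ in a finite set. Proposition 4.2, applied to the action $*$, shows that $c$ is not integrable. This proves the last assertion and excludes $p\ge1$.

If $n\ge3$, both groups have ordered actions of type $(1,1)$ by Lemma 4.1 and Proposition 2.4. Proposition 2.2 gives an orbit equivalence coupling that is $\mathrm L^p$ for all $p<1$. If $n=2$, then Theorem 1.1 applies with $\Lambda=H_m$, again by Lemma 4.1. ∎

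*Proof of Theorem 1.3.* The group $L$ satisfies (3), so (3) implies (1) by Propositions 2.4 and 2.2. Clearly (1) implies (2).

Assume (2), fix $p<1$, and take an $\mathrm L^p$ coupling from $\Gamma$ to $L$. Lemma 3.1 gives $\log|B_\Gamma(r)|\ge r^p/C$ for large $r$. We also have $\varepsilon(V)\le CV^{-p}$. Proposition 3.2 with $r=CV$ therefore yields $\Delta_\Gamma(R)=O(R^{1/p^2})$. Letting $p\to1$ proves (3). ∎

Our construction for the lampshuffler is specific to the base $\mathbb Z$, and we leave the higher-dimensional case open.

**Question 5.1.** Let $d\ge2$. For which $p$ and $q$ is there an $(\mathrm L^p,\mathrm L^q)$ orbit equivalence coupling from $\mathrm{FSym}(\mathbb Z^d)\rtimes\mathbb Z^d$ to $(\mathbb Z/2\mathbb Z)\wr\mathbb Z^d$?
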